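\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\zc}{\zeta_{\mathrm{c}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Lyapunov functions for reaction-diffusion equations with transport noise]
{Reaction-diffusion equations with transport noise:\\
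A short proof of global well-posedness via Lyapunov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reaction-diffusion equations, transport noise, Brusselator,
Allen-Cahn equation, Lyapunov function, global well-posedness.}
\subjclass[2010]{Primary: 35K57, Secondary: 60H15, 35A01}

\begin{abstract}
Agresti and Veraar proved that the three-dimensional Brusselator with transport
noise and multiplicative noise of critical growth has a unique global solution.
We give a short proof under the same hypotheses. A pointwise inequality for one
explicit polynomial, together with Doob's maximal inequality, bounds the solution
in the subcritical space $L^4$. This replaces a chain of five energy estimates,
the stochastic Gronwall lemma and a sharp critical blow-up criterion. It also
improves the tail bounds from $1/\log\gamma$ to $1/\gamma$. In addition, we
reprove their general theorem on fully dissipative systems, including the
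critical case, from the subcritical blow-up criterion.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the global solvability on the torus $\T^d$ of the system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\dd u_i&=\big[\dv\big(a_i\nabla u_i+F_i(u)\big)+f_i(u)\big]\,\dd t
+\sum_{n\ge1}\big[b_{n,i}\cdot\nabla u_i+g_{n,i}(u)\big]\,\dd w^n_t,\\
u_i(0)&=u_{0,i},\qquad i\in\{1,\dots,\ell\},
\end{aligned}\right.
\end{equation}
driven by independent standard Brownian motions $w^n$. The reaction $f$ may grow
like $|u|^h$, and $F$ and $g$ like $|u|^{(h+1)/2}$. The relevant Lebesgue
exponent is then
\[
\zc:=\tfrac{d(h-1)}{2}\vee 2 .
\]
Agresti and Veraar constructed maximal local solutions in \cite{AV23}, and showed
that these continue as long as some $L^m$-norm with $m>\zc$ stays bounded. In
\cite{AV24} they obtained global solutions in several situations. We give new
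proofs of the two theorems in the introduction of \cite{AV24}, in the general
forms \cite[Theorems 4.11 and 3.2]{AV24}.

\subsection{The 3d Brusselator}
The most demanding result of \cite{AV24} concerns the case $d=h=\zc=3$, $\ell=2$,
$F=0$ and, up to affine terms,
\[
f_1(u)=-u_1u_2^2,\qquad f_2(u)=u_1u_2^2 .
\]
The $b_{n,i}$ need only be H\"older continuous, and $g$ may grow quadratically.

\begin{theorem}[Global well-posedness -- 3d Brusselator]\label{t:intro}
Under Assumption \ref{ass:bruss}, for every nonnegative
$u_0\in L^0_{\F_0}(\Omega;L^3(\T^3;\R^2))$ the system \eqref{eq:system} has a
unique global solution. It is nonnegative, and its paths belong to
$C([0,\infty);L^3(\T^3;\R^2))$.
\end{theorem}

The full statement, with regularity and energy estimates, is
Theorem \ref{t:bruss}.

The proof in \cite{AV24} applies It\^o's formula in turn to $\int u_1^6$,
$\int u_1^2$, $\int u_2^2$, $\int u_1u_2$ and $\int u_2^3$. Earlier bounds enter
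later ones as random coefficients, which are handled by interpolation and a
stochastic Gronwall lemma. The chain ends at the critical space $L^3$, so a sharp
blow-up criterion of Serrin type is needed to conclude.

We apply It\^o's formula once, to $\int\Phi(u)\,\dd x$, where
\begin{equation}\label{eq:Phi}
\Phi(y):=1+|y|^2+y_1^6+P(y),\qquad
P(y):=\sum_{k=0}^4\binom4k A^{k^2}y_1^ky_2^{4-k},
\end{equation}
and $A$ is a large constant. The reaction converts $u_1$ into $u_2$, and $P$
weights $u_1$ much more heavily than $u_2$. Hence the reaction decreases $P$. The
noise in the second equation produces a remainder of size $u_1^6$, which is why
$y_1^6$ is included. The resulting drift density is at most $C\Phi(u)$
\emph{pointwise}, with a \emph{deterministic} constant $C$. Doob's inequality then
bounds $u$ in $L^4$, and $4>\zc$.

\subsection{Fully dissipative systems and the Allen-Cahn equation}
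The second result, Theorem \ref{t:diss}, gives global solutions under an
$L^\zeta$-coercivity condition with $\zeta\ge\zc$. The Allen-Cahn equation of
\cite[Theorem 1.1]{AV24} falls under the critical case $\zeta=\zc$, for which
\cite{AV24} again uses the sharp blow-up criterion. We show instead that the
$L^\zeta$-energy bound implies an $L^{\zeta+1}$-bound, by a second application of
the same Lyapunov lemma.

\subsection{Comparison with earlier work}
The polynomial $P$ comes from the deterministic theory. Mixed polynomials of this
kind were introduced by Malham and Xin \cite{MX98} and Kouachi \cite{K01}, and
were developed by Morgan and Tang \cite{MT23} and by Fitzgibbon, Morgan, Tang and
Yin \cite{FMTY21}. The function $y_1^6$, and the idea of extracting dissipation
from a mixed term (there $y_1y_2$), appear in \cite{AV24}. What we add is that $P$
also absorbs the It\^o corrections of both kinds of noise, and that $P$ and
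$y_1^6$ control each other's remainders.

Lemma \ref{l:lyap} is a form of Khasminskii's test for non-explosion \cite{Kh12}.
The passage from $L^\zeta$ to $L^{\zeta+1}$ is the classical
Ladyzhenskaya--Prodi--Serrin argument; the same interpolation is applied to
differences of solutions in \cite[Lemma 5.6]{AV24}. In Section \ref{s:zero} we use
the familiar splitting of critical data into a smooth and a small part.

We are not aware of another proof of Theorem \ref{t:intro}. Milesis and Salins
\cite{MS26} treat reactions with triangular mass control, including the
Brusselator, but their noise grows linearly and has no transport part. In
\cite{A24,AKT26} a suitably chosen transport noise serves as a regularizing
mechanism, whereas here the noise is given.

From the literature on \eqref{eq:system} we use only the local theory of
\cite{AV23}, and only parts on which \cite{AV24} also relies. No lemma or estimate
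of \cite{AV24} is used. We do not revisit the other models in \cite{AV24}, nor its
separate theorem on continuous dependence, which takes energy estimates such as
those below as its input.

\subsection{Notation}
We work on a filtered probability space $(\Omega,\mathscr A,(\F_t)_{t\ge0},\P)$,
and $\T^d$ has measure one. All coefficients may depend on $(t,\omega,x)$. They
are progressively measurable and Borel in the remaining variables, and all bounds
on them are uniform in $(t,\omega,x)$. Function spaces are over $\T^d$ and are
denoted as in \cite{AV23}. For $\R^\ell$-valued $v$ and $m\ge2$ we put
\[
\|v\|_{L^m}^m:=\sum_i\|v_i\|_{L^m}^m,\qquad
D_m(v):=\sum_i\int_{\T^d}|v_i|^{m-2}|\nabla v_i|^2\,\dd x .
\]
The constants $c,C>0$ are deterministic, do not depend on the initial data, and
may change from line to line. Subscripts indicate further dependencies.

\subsection{Overview}
\begin{itemize}
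\item Section \ref{s:local} -- The local theory and the Lyapunov lemma.
\item Section \ref{s:diss} -- Fully dissipative systems.
\item Section \ref{s:bruss} -- The 3d Brusselator (independent of
Section \ref{s:diss}).
\item Section \ref{s:zero} -- Continuity and estimates at time zero (not needed
for global existence).
\end{itemize}

\section{The local theory and a Lyapunov lemma}\label{s:local}

\subsection{Local solutions}
The following hypotheses, which are those of \cite{AV24}, are in force throughout.

\begin{assumption}\label{ass:standing}
Let $d\ge2$, $h>1$ and $\delta\in[1,2)$.
\begin{enumerate}[{\rm(1)}]
\item The entries of $a_i$ are bounded in $H^{\alpha,\rho}$, and those of
$(b_{n,i})_{n\ge1}$ in $H^{\alpha,\rho}(\ell^2)$, for some $\rho\in[2,\infty)$ and
$\alpha>\frac d\rho\vee(\delta-1)$. In particular, they are bounded functions.
\item There are $\nu_i>0$ such that
$a_i\xi\cdot\xi-\frac12\sum_n|b_{n,i}\cdot\xi|^2\ge\nu_i|\xi|^2$ for all
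$\xi\in\R^d$.
\item $f(0)$, $F(0)$ and $\|g(0)\|_{\ell^2}$ are bounded, and for
$y,y'\in\R^\ell$,
\begin{align*}
|f(y)-f(y')|&\le C(1+|y|+|y'|)^{h-1}|y-y'|,\\
|F(y)-F(y')|+\|g(y)-g(y')\|_{\ell^2}&\le C(1+|y|+|y'|)^{\frac{h-1}2}|y-y'|.
\end{align*}
\item The parameters are admissible, meaning that one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item $p\in(2,\infty)$, $q\ge2$,
$\frac d{d-\delta}<q<\frac{d(h-1)}{h+1-\delta(h-1)}$,
$\kappa:=p\big(\frac h{h-1}-\frac\delta2-\frac d{2q}\big)-1\ge0$ and
$\delta<\frac{h+1}h$. If $d=h=q=3$, the endpoint $\delta=\frac43$ is allowed too.
\item $p=q=2$, $\kappa=0$, $\delta=1$ and $h\le1+\frac4d$, with $h<3$ if $d=2$.
\end{enumerate}
\end{enumerate}
\end{assumption}

The space of initial data is $X:=B^{d/q-2/(h-1)}_{q,p}$ in case (i), and $X:=L^2$
in case (ii). A \emph{local solution} consists of a progressive process $u$ and a
stopping time $\sigma$, with stopping times $\sigma_j\uparrow\sigma$ such that the
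following holds a.s.\ on each $[0,\sigma_j]$. The processes $u$,
$\dv F(u)+f(u)$ and $g(u)$ are $p$-integrable for $t^\kappa\dd t$ with values in
$H^{2-\delta,q}$, $H^{-\delta,q}$ and $H^{1-\delta,q}(\ell^2)$ respectively, and
\eqref{eq:system} holds in integrated form. The
\emph{$(p,\kappa,\delta,q)$-solution} is the local solution which extends every
other one. It is therefore unique. It is \emph{global} if $\sigma=\infty$ a.s.

\begin{theorem}[Local theory, \cite{AV23}]\label{t:local}
Let $u_0\in L^0_{\F_0}(\Omega;X)$.
\begin{enumerate}[{\rm(a)}]
\item The $(p,\kappa,\delta,q)$-solution $(u,\sigma)$ exists, and different
admissible parameters give the same solution. Almost surely $\sigma>0$ and
\begin{align}
u&\in C([0,\sigma);X)\cap
H^{\theta,p}_{\rm loc}([0,\sigma),t^\kappa\dd t;H^{2-\delta-2\theta,q}),
\label{eq:reg1}\\
u&\in H^{\theta,r}_{\rm loc}(0,\sigma;H^{1-2\theta,m})\cap
C^{\theta,\theta'}_{\rm loc}((0,\sigma)\times\T^d),\label{eq:reg2}
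\end{align}
for all $\theta\in[0,\frac12)$, $\theta'\in(0,1)$ and $r,m\in(2,\infty)$. If
$p=2$, then $\theta=0$ in \eqref{eq:reg1}.
\item Suppose that $u_0\ge0$ and $F=0$, and that $f_i(y)\ge0$ and $g_i(y)=0$
whenever $y\in[0,\infty)^\ell$ and $y_i=0$. Then $u\ge0$.
\item For all $m>\zc$ and $0<s<T<\infty$,
\[
\P\Big(s<\sigma<T,\ \sup_{t\in[s,\sigma)}\|u(t)\|_{L^m}<\infty\Big)=0 .
\]
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 2.7, Propositions 3.1 and 3.5]{AV23}, part (b) is
\cite[Theorem 2.13]{AV23}, and case (ii) is covered in \cite[Section 7]{AV23}.
For (c), note that whenever $q_0>\zc$, the choice
\begin{equation}\label{eq:param}
q_0,\qquad h_0=1+2q_0/d,\qquad \delta_0>1\text{ close to }1,\qquad
p_0\text{ large}
\end{equation}
is admissible of type (i). Part (c) is the subcritical criterion
\cite[Corollary 2.11(1)]{AV23} for these parameters, with $q_0\in(\zc,m)$.

Since $\sigma>0$, letting $s\downarrow0$ and $T\uparrow\infty$ in (c) shows that
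$u$ is global as soon as, for some $m>\zc$,
\begin{equation}\label{eq:goal}
\sup_{t\in[s,\sigma\wedge T)}\|u(t)\|_{L^m}<\infty
\quad\text{a.s.\ on }\{\sigma>s\},\quad\text{for all }0<s<T<\infty .
\end{equation}

\subsection{The Lyapunov lemma}
For $\Phi\in C^2(\R^\ell)$ we write $\Phi_i$ and $\Phi_{ij}$ for the partial
derivatives, and set
\begin{gather*}
G_{n,i}:=b_{n,i}\cdot\nabla u_i+g_{n,i}(u),\qquad
Q_{ij}:=\tfrac12(G_i,G_j)_{\ell^2}-\big(a_i\nabla u_i+F_i(u)\big)\cdot\nabla u_j,\\
\LL\Phi:=\sum_i\Phi_i(u)f_i(u)+\sum_{i,j}\Phi_{ij}(u)Q_{ij},\qquad
V(t):=\int_{\T^d}\Phi(u(t))\,\dd x .
\end{gather*}
By \eqref{eq:reg2}, on compact subintervals of $(0,\sigma)$ the solution is
continuous in $(t,x)$ and has a square integrable gradient. This suffices for
It\^o's formula (see Appendix \ref{s:ito}):
\begin{equation}\label{eq:ito}
\dd V=\Big(\int_{\T^d}\LL\Phi\,\dd x\Big)\dd t+\dd\mathcal M,\qquad
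\dd\mathcal M:=\sum_{n,i}\Big(\int_{\T^d}\Phi_i(u)G_{n,i}\,\dd x\Big)\dd w^n_t .
\end{equation}

\begin{lemma}[Lyapunov lemma]\label{l:lyap}
Let $s>0$ and let $\tau\le\sigma$ be a stopping time. Let $D,k\ge0$ be progressive
processes with locally integrable paths on $[s,\tau)$. Suppose that
\begin{equation}\label{eq:lyap}
V\ge0\quad\text{and}\quad\int_{\T^d}\LL\Phi\,\dd x+D\le kV
\qquad\text{a.e.\ on }[s,\tau)\times\Omega .
\end{equation}
Put $Z(t):=\one_{\{t<\tau\}}e^{-\int_s^tk}\big(V(t)+\int_s^tD\big)$ and
$Z^*:=\sup_{t\ge s}Z(t)$. Then for all $\Gamma\in\F_s$, $t\ge s$, $\gamma>0$ and
$\lambda\in(0,1)$,
\begin{align}
\E[\one_\Gamma Z(t)]&\le\E[\one_\Gamma Z(s)],\label{eq:mean}\\
\P(\Gamma\cap\{Z^*>\gamma\})&\le
\E\big[\one_\Gamma\big(1\wedge\gamma^{-1}Z(s)\big)\big],\label{eq:tail}\\
\E[\one_\Gamma(Z^*)^\lambda]&\le(1-\lambda)^{-1}\E[\one_\Gamma Z(s)^\lambda].
\label{eq:frac}
\end{align}
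In particular, $Z^*<\infty$ a.s.
\end{lemma}

\begin{proof}
We may assume that $\Gamma\subseteq\{\tau>s\}$ and, by monotone convergence, that
$Z(s)$ is bounded on $\Gamma$. We work on $\Gamma$. Let $\tau_j$ be the first
$t\in[s,\tau)$ with $t+\|u(t)\|_{L^\infty}+\int_s^t\|\nabla u\|_{L^2}^2\ge j$, and
let $\tau_j=\tau$ if there is none. The intervals $[s,\tau_j)$ increase to
$[s,\tau)$. By \eqref{eq:ito}, \eqref{eq:lyap} and the product rule,
\[
0\le Z(t)\le Y_j(t):=Z(s)+\int_s^t\one_{\{r<\tau_j\}}e^{-\int_s^rk}\,\dd\mathcal M(r)
\qquad\text{for }t\in[s,\tau_j).
\]
The process $Y_j$ is a continuous $L^2$-martingale. It is constant after $\tau_j$,
hence nonnegative at all times. Taking expectations and letting $j\to\infty$ gives
\eqref{eq:mean}. For \eqref{eq:tail}, use Doob's maximal inequality for $Y_j$ on
$\Gamma\cap\{Z(s)\le\gamma\}$ and the trivial bound on the rest of $\Gamma$, and
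let $j\to\infty$. Integrating \eqref{eq:tail} against
$\lambda\gamma^{\lambda-1}\dd\gamma$ gives \eqref{eq:frac}.
\end{proof}

\section{Global existence for fully dissipative systems}\label{s:diss}

\begin{assumption}[$L^\zeta$-coercivity]\label{ass:coerc}
Let $\zeta\in[\zc,\infty)$. There are $\vartheta,M,c_1,\dots,c_\ell>0$ such that,
a.e.\ on $(0,\sigma)\times\Omega$, the function $v=u(t)$ satisfies
\begin{multline*}
\sum_ic_i\int_{\T^d}|v_i|^{\zeta-2}\Big(\big(a_i\nabla v_i+F_i(v)\big)\cdot\nabla v_i
-\frac{v_if_i(v)}{\zeta-1}
-\frac12\sum_n\big[b_{n,i}\cdot\nabla v_i+g_{n,i}(v)\big]^2\Big)\dd x\\
\ge\vartheta D_\zeta(v)-M\big(1+\|v\|_{L^\zeta}^\zeta\big).
\end{multline*}
\end{assumption}

This is the form in which \cite[Assumption 3.1]{AV24} enters the proof given
there. In that paper the inequality is imposed on $C^1$-functions with values in a
set $S$ containing the range of $u$, and is transferred to $u(t)$ by
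approximation. The sets used there ($\R^\ell$, orthants, cubes) are convex. For
such $S$ one can simply mollify $u(t)$: the mollifications are $S$-valued and
converge uniformly and in $H^1$.

\begin{theorem}[Global well-posedness -- Fully dissipative systems]\label{t:diss}
Let $(u,\sigma)$ be as in Theorem \ref{t:local}, and let Assumption
\ref{ass:coerc} hold. Then $\sigma=\infty$ a.s. For all $0<s<T<\infty$,
$\Gamma\in\F_s$ and $\lambda\in(0,1)$,
\begin{align}
\sup_{t\in[s,T]}\E\big[\one_\Gamma\|u(t)\|_{L^\zeta}^\zeta\big]
+\E\Big[\one_\Gamma\int_s^TD_\zeta(u)\,\dd t\Big]
&\le C_T\,\E\big[\one_\Gamma(1+\|u(s)\|_{L^\zeta}^\zeta)\big],\label{eq:diss1}\\
\E\Big[\one_\Gamma\Big(\sup_{t\in[s,T]}\|u(t)\|_{L^\zeta}^\zeta
+\int_s^TD_\zeta(u)\,\dd t\Big)^\lambda\Big]
&\le C_{T,\lambda}\,\E\big[\one_\Gamma(1+\|u(s)\|_{L^\zeta}^{\zeta\lambda})\big].
\label{eq:diss2}
\end{align}
If $u_0\in L^\zeta$ a.s., then $u\in C([0,\infty);L^\zeta)$ a.s., and $s=0$ is
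allowed.
\end{theorem}

\begin{example}[3d Allen-Cahn equation]
Let $\ell=1$, $d=h=\zeta=3$, $F=0$, $f(y)=y-y^3$, $\dv b_n=0$, and
$g_n(y)=\theta_ny^2$ with $\sum_n\theta_n^2\le1$. The cross terms
$\int|v|^3\,b_n\cdot\nabla v\,\dd x$ vanish, and
$yf(y)+\|g(y)\|_{\ell^2}^2\le y^2$. Hence Assumption \ref{ass:coerc} holds, and we
obtain the global solution of \cite[Theorem 1.1]{AV24}. The additional spatial
smoothness stated there is a local property \cite[Theorem 4.2]{AV23}.
\end{example}

We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|z\|_{L^{2+4/d}}^{2+4/d}\le C\|z\|_{L^2}^{4/d}\|z\|_{H^1}^2,
\end{equation}
and the following bound for $\Psi_m(y):=\sum_i|y_i|^m$, which needs no coercivity.

\begin{lemma}\label{l:crude}
Let $m\ge2$, $\zeta\ge\zc$ and $z:=(|u_i|^{m/2})_{i=1}^\ell$. Choose $B,B'$ with
$|f(y)|\le B|y|^h+B'$ and $|F(y)|^2+\|g(y)\|_{\ell^2}^2\le B|y|^{h+1}+B'$. Then,
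with $c$ and $C$ independent of $B'$,
\[
\int_{\T^d}\LL\Psi_m\,\dd x\le-c\|z\|_{H^1}^2
+C\int_{\T^d}|u|^{2\zeta/d}|z|^2\,\dd x+C_{B'} .
\]
\end{lemma}

\begin{proof}
Parabolicity and Young's inequality give
$Q_{ii}\le-\frac{\nu_i}2|\nabla u_i|^2+C(|F_i(u)|^2+\|g_i(u)\|_{\ell^2}^2)$. Since
$|\nabla z_i|^2=\frac{m^2}4|u_i|^{m-2}|\nabla u_i|^2$ and $|z|^2$ is comparable to
$|u|^m$, we get
\[
\LL\Psi_m+c\big(|\nabla z|^2+|z|^2\big)
\le C\big(|u|^m+B|u|^{m+h-1}+B'|u|^{m-1}+B'|u|^{m-2}\big).
\]
As $h-1\le2\zeta/d$, the right-hand side is at most $C|u|^{m+2\zeta/d}+C_{B'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diss}]
\emph{Step 1: The $L^\zeta$-bound.}
For $\Phi(y)=1+\sum_ic_i|y_i|^\zeta$, the integral $\int\LL\Phi\,\dd x$ equals
$-\zeta(\zeta-1)$ times the left-hand side in Assumption \ref{ass:coerc}. So
Lemma \ref{l:lyap} applies with $\tau=\sigma$, $D=\vartheta D_\zeta(u)$ and a
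constant $k$. Therefore, a.s.\ on $\{\sigma>s\}$, the norm $\|u\|_{L^\zeta}$ is
bounded and $D_\zeta(u)$ is integrable on $[s,\sigma\wedge T)$. Put
$r:=\zeta(1+\frac2d)$. By \eqref{eq:GN} for the functions $|u_i|^{\zeta/2}$,
\begin{equation}\label{eq:serrin}
\int_s^{\sigma\wedge T}\|u\|_{L^r}^r\,\dd t
\le C\int_s^{\sigma\wedge T}\|u\|_{L^\zeta}^{2\zeta/d}
\big(\|u\|_{L^\zeta}^\zeta+D_\zeta(u)\big)\,\dd t<\infty .
\end{equation}

\emph{Step 2: The $L^{\zeta+1}$-bound.}
Let $m=\zeta+1$ and let $z$ be as in Lemma \ref{l:crude}. H\"older's inequality,
\eqref{eq:GN} and Young's inequality give, for every $\eta>0$,
\[
\int_{\T^d}|u|^{2\zeta/d}|z|^2\,\dd x
\le\|u\|_{L^r}^{2\zeta/d}\|z\|_{L^{2+4/d}}^2
\le C\big(\|u\|_{L^r}^r\|z\|_{L^2}^2\big)^{\frac2{d+2}}\|z\|_{H^1}^{\frac{2d}{d+2}}
\le\eta\|z\|_{H^1}^2+C_\eta\|u\|_{L^r}^r\|u\|_{L^m}^m .
\]
For small $\eta$, Lemma \ref{l:crude} now shows that $\Phi=1+\Psi_m$ satisfies
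\eqref{eq:lyap} with $D=0$ and $k=C(1+\|u\|_{L^r}^r)$. By \eqref{eq:serrin}, this
$k$ is integrable on $[s,\sigma\wedge T)$. Hence $Z^*<\infty$ implies
\eqref{eq:goal}, and $\sigma=\infty$ a.s.

The estimates \eqref{eq:diss1} and \eqref{eq:diss2} follow from \eqref{eq:mean}
and \eqref{eq:frac} for the function $\Phi$ of Step 1. The assertions at time zero
are proved in Section \ref{s:zero}.
\end{proof}

\section{Global existence for the Brusselator in three dimensions}\label{s:bruss}

\begin{assumption}\label{ass:bruss}
Assumption \ref{ass:standing} holds with $d=h=q=3$, $\ell=2$, $F=0$,
$\delta\in(1,\frac43]$, $p\in[3,\infty)$ and $\kappa=p(1-\frac\delta2)-1$. In
addition:
\begin{enumerate}[{\rm(1)}]
\item For bounded coefficients $\alpha_j,\beta_j$,
\[
f_1(y)=-y_1y_2^2+\alpha_1y_1+\alpha_2y_2+\alpha_0,\qquad
f_2(y)=y_1y_2^2+\beta_1y_1+\beta_2y_2+\beta_0 .
\]
\item $\alpha_0,\alpha_2,\beta_0,\beta_1\ge0$, and $g_1(0,y_2)=g_2(y_1,0)=0$ for
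$y_1,y_2\ge0$.
\item There are $M>0$ and $\varepsilon\in(0,\nu_1\wedge\nu_2)$ such that, for
$y\in[0,\infty)^2$ and $i\in\{1,2\}$,
\[
\frac1{4(\nu_i-\varepsilon)}\Big(\sum_n|b_{n,i}|\,|g_{n,i}(y)|\Big)^2
+\frac12\|g_i(y)\|_{\ell^2}^2\le N_i(y),
\]
where
\[
N_1(y):=M(1+y_1^2)+\tfrac15y_1^2y_2^2,\qquad
N_2(y):=M\big[1+(1+y_1^2)y_2^2+y_1y_2^3+y_1^4\big].
\]
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite[Theorem 4.11]{AV24}. We state the vanishing
condition on $g$ as in \cite[Theorem 1.2 and Proposition 2.6]{AV24}; in
\cite[Assumption 4.10(3)]{AV24} its two cases are interchanged by a misprint.

\begin{theorem}[Brusselator in three dimensions]\label{t:bruss}
Let Assumption \ref{ass:bruss} hold, and let $u_0\in L^0_{\F_0}(\Omega;L^3)$ be
nonnegative. Then \eqref{eq:system} has a unique global
$(p,\kappa,\delta,3)$-solution $u$. Almost surely, $u$ is nonnegative, belongs to
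$C([0,\infty);L^3)$, and satisfies \eqref{eq:reg1}--\eqref{eq:reg2} with
$\sigma=\infty$ and $X=B^0_{3,p}$. Put
\[
W(t):=1+\|u_1(t)\|_{L^6}^6+\|u_2(t)\|_{L^4}^4 .
\]
Then for all $0<s<T<\infty$, $\Gamma\in\F_s$ and $\gamma>0$,
\begin{equation}\label{eq:brusstail}
\P\Big(\Gamma\cap\Big\{\sup_{t\in[s,T]}W(t)
+\int_s^T\big(D_2(u)+D_4(u)\big)\,\dd t\ge\gamma\Big\}\Big)
\le\frac{C_T}\gamma\,\E[\one_\Gamma W(s)].
\end{equation}
If $u_0\in L^6$ a.s., then $s=0$ is allowed.
\end{theorem}

We have $\|u\|_{L^3}^3\le CW\le C(1+\|u\|_{L^6}^6)$ and $D_3\le D_2+D_4$. Hence
\eqref{eq:brusstail} contains both tail estimates of \cite[Theorem 4.11]{AV24},
with rate $\psi(\gamma)=C_T/\gamma$. The proof given there yields a rate of order
$1/\log\gamma$.

The theorem is a consequence of the following inequality.

\begin{lemma}[Pointwise Lyapunov inequality]\label{l:key}
Let Assumption \ref{ass:bruss} hold and let $u\ge0$. If $A$ is large enough, then
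the polynomial $\Phi$ in \eqref{eq:Phi} satisfies
\[
\LL\Phi+\varepsilon\sum_{i=1}^2(1+u_i^2)|\nabla u_i|^2\le C\,\Phi(u)
\qquad\text{a.e.\ on }(0,\sigma)\times\Omega\times\T^3 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:bruss}]
Since $p\ge3$, we have $L^3\hookrightarrow B^0_{3,p}=X$. Theorem \ref{t:local}
provides a nonnegative solution $(u,\sigma)$ with the regularity
\eqref{eq:reg1}--\eqref{eq:reg2}. As $u\ge0$, the functional
$V=\int\Phi(u)\,\dd x$ is comparable to $W$. By Lemma \ref{l:key}, we may apply
Lemma \ref{l:lyap} with $\tau=\sigma$, $D=\varepsilon(D_2(u)+D_4(u))$ and a
constant $k$. Now $Z^*<\infty$ gives \eqref{eq:goal} with $m=4>3=\zc$, so
$\sigma=\infty$ a.s. The bound \eqref{eq:tail} gives \eqref{eq:brusstail}. The
assertions at time zero are proved in Section \ref{s:zero}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
\emph{Step 1: For $A\ge1$, $y\in[0,\infty)^2$ and $i\in\{1,2\}$,}
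\begin{equation}\label{eq:P}
P_1\ge AP_2,\qquad P_2\ge4y_2^3,\qquad P_{ii}\ge12y_i^2,\qquad
y_iP_{ii}\le3P_i,\qquad 0\le AP_{12}\le\sqrt{P_{11}P_{22}} .
\end{equation}
Indeed, differentiation gives
\[
\partial_1^i\partial_2^jP(y)=\frac{4!}{n!}\sum_{k=0}^n\binom nk
A^{(k+i)^2}y_1^ky_2^{n-k},\qquad n=4-i-j .
\]
The first three inequalities follow by comparing coefficients. The fourth holds
because $P_i$ is a cubic form with nonnegative coefficients. The last follows from
the Cauchy--Schwarz inequality and the identity
$(k+1)^2+1=\frac12\big((k+2)^2+k^2\big)$.

From now on, $N_i$ and the derivatives of $P$ are evaluated at $u$.

\emph{Step 2: The second-order terms.}
By parabolicity, Young's inequality and Assumption \ref{ass:bruss}(3),
\begin{equation}\label{eq:Qii}
Q_{ii}\le-\nu_i|\nabla u_i|^2+|\nabla u_i|\sum_n|b_{n,i}|\,|g_{n,i}(u)|
+\tfrac12\|g_i(u)\|_{\ell^2}^2\le N_i-\varepsilon|\nabla u_i|^2 .
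\end{equation}
Put $R_i:=N_i+\varepsilon|\nabla u_i|^2$. Both $|\nabla u_i|$ and
$\|G_i\|_{\ell^2}$ are at most $C\sqrt{R_i}$. Hence
$|Q_{12}+Q_{21}|\le K\sqrt{R_1R_2}$, where $K$ depends only on $\varepsilon$ and
on the bounds for $a$ and $b$. Fix
\[
A\ge\max\{2K,\ 8+30M\}.
\]
By the last inequality in \eqref{eq:P},
\[
P_{12}(Q_{12}+Q_{21})\le\tfrac12\sqrt{P_{11}R_1\,P_{22}R_2}
\le\tfrac14(P_{11}R_1+P_{22}R_2).
\]
Together with \eqref{eq:Qii} and $P_{ii}\ge12u_i^2$, this yields
\begin{equation}\label{eq:second}
\sum_{i,j}P_{ij}Q_{ij}\le\tfrac54P_{11}N_1+\tfrac54P_{22}N_2
-9\varepsilon\sum_iu_i^2|\nabla u_i|^2 .
\end{equation}

\emph{Step 3: The reaction dominates the noise.}
We collect all remainders in
\[
H:=1+|u|^4+u_1^4|u|^2,
\]
and allow $C$ to depend on $A$. Since $u_1^2u_2^2\le u_1u_2^3+u_1^4$, we have
$N_2\le2Mu_1u_2^3+C(1+u_2^2+u_1^4)$. Using $u_iP_{ii}\le3P_i$ and
$P_{ii}\le C|u|^2$, we find
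\begin{align*}
P_1f_1(u)+P_2f_2(u)&\le u_1u_2^2(P_2-P_1)+CH,\\
\tfrac54P_{11}N_1&\le\tfrac14u_1^2u_2^2P_{11}+CH\le\tfrac34u_1u_2^2P_1+CH,\\
\tfrac54P_{22}N_2&\le\tfrac52Mu_1u_2^3P_{22}+CH\le\tfrac{15}2Mu_1u_2^2P_2+CH .
\end{align*}
In the sum of the right-hand sides, the coefficient of $u_1u_2^2$ is
\[
\big(1+\tfrac{15}2M\big)P_2-\tfrac14P_1
\le\big(1+\tfrac{15}2M-\tfrac A4\big)P_2\le-P_2\le-4u_2^3 .
\]
With \eqref{eq:second} we arrive at
\begin{equation}\label{eq:LP}
\LL P\le-4u_1u_2^5-9\varepsilon\sum_iu_i^2|\nabla u_i|^2+CH .
\end{equation}

\emph{Step 4: Conclusion.}
For the other terms of $\Phi$, the bound \eqref{eq:Qii} gives
\begin{align*}
\LL(y_1^6)&\le6u_1^5f_1(u)+30u_1^4N_1
\le\big(-6+\tfrac{30}5\big)u_1^6u_2^2+CH=CH,\\
\LL(|y|^2)&\le2\sum_i\big(u_if_i(u)+N_i-\varepsilon|\nabla u_i|^2\big)
\le-2\varepsilon|\nabla u|^2+CH .
\end{align*}
Add these to \eqref{eq:LP}. It remains to show that $CH\le4u_1u_2^5+C'\Phi(u)$ for
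some constant $C'$. Every term of $H$ other than $u_1^4u_2^2$ is bounded by a
multiple of $\Phi(u)$, and
\[
u_1^4u_2^2=(u_1u_2^5)^{2/5}(u_1^6)^{3/5}.
\]
Young's inequality finishes the proof.
\end{proof}

\begin{remark}
It matters that $P$ and $y_1^6$ are treated together. The drift of $P$ contains a
multiple of $u_1^6$, which $P$ does not bound. In the drift of $y_1^6$, the
constant $\frac15$ uses up all the dissipation, and nothing is left to absorb
$6\alpha_2u_1^5u_2$. That term is absorbed by the dissipation $-4u_1u_2^5$ in
\eqref{eq:LP}.
\end{remark}

\section{Continuity at the initial time}\label{s:zero}

Only the assertions at time zero remain. They follow from a local statement which
involves no dissipation.

\begin{proposition}[Continuity in Lebesgue spaces]\label{p:zero}
Let $(u,\sigma)$ be as in Theorem \ref{t:local}. If $u_0\in L^\zeta$ a.s.\ for
some $\zeta\in[\zc,\infty)$, then $u\in C([0,\sigma);L^\zeta)$ a.s.
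\end{proposition}

\begin{proof}[End of the proofs of Theorems \ref{t:diss} and \ref{t:bruss}]
Path continuity follows from Proposition \ref{p:zero}. If $u_0\in L^\zeta$,
respectively $u_0\in L^6$, the proposition also gives $V(s)\to V(0)\ge1$ a.s.\ as
$s\downarrow0$. Given $\Gamma\in\F_0$, apply the estimates at time $s>0$ to
$\Gamma_s:=\Gamma\cap\{V(s)\le2V(0)\}$. Since $\one_{\Gamma_s}\to\one_\Gamma$
a.s., Fatou's lemma gives the estimates for $s=0$.
\end{proof}

To prove the proposition we need two more facts from the local theory.
\begin{enumerate}[(A)]
\item If $u_0$ is smooth in $x$, then
$u\in C([0,\sigma)\times\T^d)\cap L^2_{\rm loc}([0,\sigma);H^1)$ a.s. This is
\cite[Propositions 3.1 and 3.5]{AV23} with $\delta=1$, $\kappa=0$ and $p,q$ large.
\item Let the parameters be of type (i). Let $u_0,u_0^{(n)}\in L^p(\Omega;X)$
satisfy $e_n:=\E\|u_0^{(n)}-u_0\|_X^p\to0$, and let $(u^{(n)},\sigma^{(n)})$ be
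the solution starting from $u_0^{(n)}$. By \cite[Proposition 2.9]{AV23}, there are
$C_0,T_0>0$ and stopping times $\tau_*>0$ and
$\tau^{(n)}\le\sigma\wedge\sigma^{(n)}$ such that, for large $n$, $t\le T_0$ and
$\gamma>0$,
\[
\P\Big(\tau^{(n)}>t,\ \sup_{[0,t]}\|u^{(n)}-u\|_X\ge\gamma\Big)\le C_0\gamma^{-p}e_n,
\qquad
\P(\tau^{(n)}\le t)\le C_0\big(e_n+\P(\tau_*\le t)\big).
\]
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p:zero}]
By \eqref{eq:reg2}, only $t=0$ is at issue. In case (ii) there is nothing to prove
if $\zeta=2$, and if $\zeta>2$ we pass to the parameters \eqref{eq:param} with
$q_0=\zeta$. So we may assume case (i). Restricting to sets in $\F_0$ and using
uniqueness, we may also assume that $\|u_0\|_X+\|u_0\|_{L^\zeta}$ is bounded. Put
$u_0^{(n)}:=e^{\Delta/n}u_0$. Then $u_0^{(n)}\to u_0$ in $L^p(\Omega;X)$ and in
$L^\zeta(\Omega;L^\zeta)$. Fix $j$ and put $v:=u_0^{(j)}$, which is bounded in
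$C^1(\T^d)$ uniformly in $\omega$.

\emph{Step 1: There is $\eta_0>0$, independent of $j$ and $n$, such that for all
$\eta\in(0,\eta_0)$ and $t>0$,}
\begin{equation}\label{eq:small}
\P\Big(\sup_{[0,t\wedge\sigma^{(n)})}\|u^{(n)}-v\|_{L^\zeta}>\eta\Big)
\le4\eta^{-\zeta}\big(\E\|u_0^{(n)}-v\|_{L^\zeta}^\zeta+C_vt\big).
\end{equation}
The process $\tilde u:=u^{(n)}-v$ solves \eqref{eq:system} with the nonlinearities
\[
\tilde f_i(y)=f_i(v+y),\qquad\tilde F_i(y)=a_i\nabla v_i+F_i(v+y),\qquad
\tilde g_i(y)=b_i\cdot\nabla v_i+g_i(v+y).
\]
These obey the growth bounds of Lemma \ref{l:crude} with $B$ independent of $v$.
That lemma with $m=\zeta$, combined with \eqref{eq:GN}, gives for $\tilde u$
\[
\int_{\T^d}\LL\Psi_\zeta\,\dd x
\le\big(C\|\tilde u\|_{L^\zeta}^{2\zeta/d}-c\big)\|z\|_{H^1}^2+C_v .
\]
Choose $\eta_0$ with $C\eta_0^{2\zeta/d}=c$. The right-hand side is at most $C_v$
before the first time $\tau$ at which $\|\tilde u\|_{L^\zeta}\ge\eta_0$, where
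$\tau=\sigma^{(n)}$ if there is no such time. By (A), the proof of
Lemma \ref{l:lyap} applies to $\tilde u$ with $s=0$. For fixed $t$ we use it with
$\Phi=C_vt+\Psi_\zeta$, $k=1/t$ and $D=0$. On the event in \eqref{eq:small}, path
continuity shows that either $\|\tilde u(0)\|_{L^\zeta}>\eta$ or
$Z^*>\eta^\zeta/e$. Markov's inequality and \eqref{eq:tail} now give
\eqref{eq:small}, because $1+e\le4$.

\emph{Step 2: Passage to the limit.}
For $\mu>0$, the operator $e^{\mu\Delta}$ is a contraction on $L^\zeta$ and is
bounded from $X$ to $L^\zeta$. Thus
\[
\|e^{\mu\Delta}(u-v)\|_{L^\zeta}\le\|u^{(n)}-v\|_{L^\zeta}+C_\mu\|u-u^{(n)}\|_X .
\]
Use \eqref{eq:small} and (B), and let $n\to\infty$. Then let $\mu\downarrow0$, so
that the left-hand side increases to $\|u-v\|_{L^\zeta}$. For $t\le T_0$ we obtain
\[
\P\Big(\sup_{[0,t\wedge\sigma)}\|u-v\|_{L^\zeta}>2\eta\Big)
\le4\eta^{-\zeta}\big(\E\|u_0-v\|_{L^\zeta}^\zeta+C_vt\big)+C_0\P(\tau_*\le t).
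\]
Letting $t\downarrow0$ and applying Markov's inequality to $u_0-v$ gives
\[
\P\Big(\limsup_{t\downarrow0}\|u(t)-u_0\|_{L^\zeta}>3\eta\Big)
\le5\eta^{-\zeta}\,\E\|u_0-u_0^{(j)}\|_{L^\zeta}^\zeta .
\]
Finally let $j\to\infty$, and then $\eta\downarrow0$.
\end{proof}

\appendix

\section{It\^o's formula}\label{s:ito}

We justify \eqref{eq:ito} by the usual mollification argument, cf.\
\cite[Proposition A.1]{DHV16}. Let $\tau_j$ be as in the proof of
Lemma \ref{l:lyap}. On $[s,\tau_j)\times\T^d$ the function $u$ is bounded and
continuous, and $\nabla u$, $J_i:=a_i\nabla u_i+F_i(u)$, $f_i(u)$ and $G_i$ are
square integrable. Let a superscript $\mu$ denote the action of $e^{\mu\Delta}$.
For every $x$,
\[
\dd u_i^\mu(x)=\big[\dv J_i^\mu(x)+f_i(u)^\mu(x)\big]\,\dd t
+\sum_nG_{n,i}^\mu(x)\,\dd w^n_t .
\]
Apply the finite-dimensional It\^o formula to $\Phi(u^\mu(x))$, integrate in $x$
using the stochastic Fubini theorem, and integrate by parts. This gives
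\eqref{eq:ito} for $\int\Phi(u^\mu)\,\dd x$, with drift density
\[
\sum_i\Phi_i(u^\mu)f_i(u)^\mu+\sum_{i,k}\Phi_{ik}(u^\mu)
\big[\tfrac12(G_i^\mu,G_k^\mu)_{\ell^2}-J_i^\mu\cdot\nabla u_k^\mu\big]
\]
and noise coefficients $\sum_i\int\Phi_i(u^\mu)G_{n,i}^\mu\,\dd x$. As
$\mu\downarrow0$, the functions $\Phi(u^\mu)$, $\Phi_i(u^\mu)$ and
$\Phi_{ik}(u^\mu)$ converge pointwise and boundedly. All other factors converge
a.s.\ in $L^2((s,\tau_j)\times\T^d)$. Hence the Lebesgue integrals converge a.s.,
and the stochastic integrals converge in probability, uniformly in time. This
proves \eqref{eq:ito}.

\end{document}
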